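\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nch}{\overline{\mathrm{ch}}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Multiplicative decompositions for moduli of bundles]{On multiplicative Chow--K\"unneth decompositions\\ for the moduli of bundles on curves}
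\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the moduli space of stable bundles on a complex curve, with coprime rank and degree and fixed determinant, has a multiplicative Chow--K\"unneth decomposition if and only if the Gross--Schoen cycle of the curve is torsion. These Fano varieties of Picard number one therefore have such a decomposition for every hyperelliptic curve, and have none for a very general curve of genus at least three. The proof studies tautological integrals in the Chow ring, and recovers the Gross--Schoen cycle from a cubic integral over the moduli space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a smooth projective curve $C$ of genus $g\geq 2$ over $\mathbb{C}$, a rank $r\geq 2$, and a line bundle $\Lambda$ whose degree $d$ is prime to $r$. Stable bundles of rank $r$ and determinant $\Lambda$ are parametrized by a smooth Fano variety $N=N_{r,d}$ of Picard number one and dimension
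\[n=(r^2-1)(g-1).\]

The cohomology ring of $N$ is generated by tautological classes \cite{AB}, and its intersection numbers are given by the Jeffrey--Kirwan formula \cite{JK}. The Chow motive of $N$ is also understood additively: it lies in the category generated by the motive of $C$ \cite{dB,FHP}. Much less is known about the intersection product on this motive, which can vary with the complex structure of $C$. In this paper we decide, for every curve and in every rank, whether that product is compatible with a grading of the motive. The answer depends on a single algebraic cycle on $C^3$.

Chow groups, motives and cohomology have rational coefficients throughout.

\subsection{Multiplicative decompositions and the Gross--Schoen cycle}

The Chow motive $\Fh(X)$ of a smooth projective variety is a commutative algebra, whose product is given by the small diagonal. The following notion is due to Shen--Vial \cite{SV}. It is a motivic form of Beauville's splitting principle \cite{Bea07}.

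\begin{defn}
A \emph{multiplicative Chow--K\"unneth decomposition}, or \emph{MCK decomposition}, of $X$ is a decomposition $\Fh(X)=\bigoplus_{i=0}^{2\dim X}\Fh^i(X)$ such that $\Fh^i(X)$ has cohomology $H^i(X)$, and the product sends $\Fh^i(X)\otimes\Fh^j(X)$ to $\Fh^{i+j}(X)$. Here $\Fh^k(X)=0$ for $k>2\dim X$.
\end{defn}

Let $o=K_C/(2g-2)\in\CH^1(C)$. The \emph{Gross--Schoen cycle} \cite{GS,Zha} is
\[
\Gamma=\Delta_{123}-\Delta_{12}o_3-\Delta_{13}o_2-\Delta_{23}o_1+o_1o_2+o_1o_3+o_2o_3\in\CH^2(C^3),
\]
where $\Delta_I$ are the diagonals and subscripts indicate pullback from a factor. It is homologically trivial. It vanishes if and only if the Ceresa cycle based at $o$ vanishes \cite{Zha}, and if and only if $C$ has an MCK decomposition \cite{FLV}.

\subsection{Main results}

\begin{thm}\label{thm: main}
The moduli space $N_{r,d}$ has an MCK decomposition if and only if $\Gamma=0$ in $\CH^2(C^3)$.
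\end{thm}

In particular the answer is independent of the rank and the degree. The cycle $\Gamma$ vanishes for hyperelliptic curves \cite{GS} and for some non-hyperelliptic curves \cite{QZ,LS}. It is non-zero, even modulo algebraic equivalence, for a very general curve of genus $g\geq 3$ \cite{Cer,CvG} and for the Fermat quartic \cite{Blo}.

\begin{cor}
If $C$ is hyperelliptic, every $N_{r,d}$ has an MCK decomposition. If $C$ is very general of genus $g\geq 3$, or is the Fermat quartic, none has. Hence, among Fano varieties of Picard number one, the existence of an MCK decomposition is not invariant under deformation.
\end{cor}

Our construction of the decomposition also gives a statement of Beauville--Voisin type on all powers of $N$.

\begin{cor}\label{cor: BV}
Suppose that $\Gamma=0$. For every $m$, the subring of $\CH^*(N^m)$ generated by divisors, diagonals and the Chern classes of the factors injects into cohomology.
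\end{cor}

Theorem \ref{thm: main} follows from two results on tautological integrals, which hold for every curve. Let $U$ be a universal bundle on $N\times C$, and let
\[\nch=\ch(U)\,e^{-c_1(U)/r}\in\CH^*(N\times C)\]
be its normalized Chern character. We write $\int_X$ for pushforward along a projective factor $X$. The \emph{tautological ring} $R^*(C^m)\subset\CH^*(C^m)$ is the subring generated by the classes $o_i$ and $\Delta_{ij}$.

\begin{thm}\label{thm: taut}
For all $k_1,\dots,k_m$ we have
\[\int_N\nch_{k_1}^{(1)}\cdots\nch_{k_m}^{(m)}\in R^*(C^m),\]
where the superscript $(i)$ denotes pullback along the $i$-th projection $N\times C^m\to N\times C$.
\end{thm}

Put $\pi_{ij}=\Delta_{ij}-o_i-o_j$. As a correspondence, $\pi_{12}$ is the projector onto $\Fh^1(C)$. Let $\Pi$ be the operator on $\CH^*(X\times C^m)$ that applies this projector to each of the $m$ copies of $C$. We set
\[
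\alpha=-\int_C\nch_2\in\CH^1(N),\qquad \psi=-\Pi(\nch_2)\in\CH^2(N\times C),\qquad \gamma=\Pi(\Delta_{123}).
\]
By Lemma \ref{lem: gamma}, the cycle $\gamma$ vanishes exactly when $\Gamma$ does.

\begin{thm}\label{thm: cubic}
Let $g\geq 3$. There is a non-zero rational number $\kappa$ such that
\[
\int_N\alpha^{n-3}\psi_1\psi_2=\kappa\,\pi_{12}\qquad\text{and}\qquad
\int_N\alpha^{n-4}\psi_1\psi_2\psi_3=-\frac{3\kappa}{n-3}\,\gamma
\]
in $\CH^1(C^2)$ and $\CH^2(C^3)$, respectively.
\end{thm}

The second integral vanishes in cohomology for degree reasons, so it is invisible to the Jeffrey--Kirwan formula.

\subsection{Relation to earlier work}

MCK decompositions exist for abelian varieties and K3 surfaces \cite{BV,SV}, and are expected for all hyperk\"ahler varieties. No general criterion is known for Fano varieties. Cubic hypersurfaces have one, while a Fano threefold of higher Picard number constructed by Beauville \cite{Bea07} does not; see \cite{FLV} for both facts and a discussion of the problem. For the moduli of bundles, the case $g=r=2$ is contained in Laterveer's theorem on intersections of two quadrics \cite{Lat}. Recently Ghosh--Saha \cite[Appendix A]{GhS} studied the question in rank two over hyperelliptic curves. To our knowledge, no case with $r\geq 3$ or with $C$ non-hyperelliptic had been decided.

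Our treatment of integrals adapts an idea of Szenes--Trapeznikova \cite{ST}: wall-crossing and affine Weyl symmetry together determine the intersection numbers on moduli of parabolic bundles. Moreira \cite{Mor} developed this for general descendents in cohomology. We carry out the argument with values in $\CH^*(C^m)$. To pass from integrals to the ring, we view the ideal of relations as the kernel of the integration pairing on a free descendent algebra, as in \cite{LMP}. The use of a reductive group to lift cohomology to Chow motives follows O'Sullivan \cite{OS}.

\section{Preliminaries}

This section recalls the structure of the tautological ring of $C^m$ and sets up descendents for parabolic bundles.

\subsection{Conventions}

We write $\equiv$ for algebraic equivalence. Algebraically trivial cycles form an ideal stable under correspondences, and include the zero-cycles of degree zero on a connected variety. We will twice use the following standard fact \cite[Lemma 3.2]{Voi}.

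\begin{lem}\label{lem: spread}
Let $\mathcal X\to S$ be a smooth projective family over a smooth variety, and let $\zeta\in\CH^*(\mathcal X)$. The set of $s\in S$ with $\zeta|_{\mathcal X_s}=0$ is a countable union of closed subsets.
\end{lem}

We also need three facts on finite-dimensional motives. First, $\Sym^k\Fh^1(C)=0$ for $k>2g$. Second, a direct summand of a finite-dimensional motive is zero if its cohomology is zero. Both are in \cite{Kim}. Third, $\Fh(N)$ is finite-dimensional \cite{dB,FHP}.

\subsection{Tautological cycles on powers of the curve}

Since $\Delta_{ij}^2=(2-2g)o_i\Delta_{ij}$, the ring $R^*(C^m)$ is spanned by partial diagonals with at most one class $o$ on each block. Hence these rings are stable under pushforward along projections. The operator $\Pi$ kills any cycle that is an external product with $1$ or with $o$ in one of the factors. It follows that
\begin{equation}\label{eq: primitive}
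\Pi\big(R^1(C^2)\big)=\BQ\,\pi_{12},\qquad \Pi\big(R^2(C^3)\big)=\BQ\,\gamma,\qquad \Pi(\pi_{13}\pi_{23})=\gamma .
\end{equation}
Let $\eta=o_1\pi_{12}=o_1\Delta_{12}-o_1o_2\in\CH^2(C^2)$. Up to a scalar, this is the Faber--Pandharipande cycle.

\begin{lem}\label{lem: gamma}
The pullback of $\gamma$ to the diagonal $\Delta_{23}\simeq C^2$ is $-(2g+2)\eta$. Moreover $\gamma=0$ if and only if $\Gamma=0$, and in that case $\eta=0$.
\end{lem}
\begin{proof}
Expanding the three projectors gives $\gamma=\Gamma-\eta_{12}-\eta_{13}-\eta_{23}$. The pullback of $\Gamma$ to $\Delta_{23}$ is
\[(2-2g)o_1\Delta_{12}-2o_1\Delta_{12}+(2g-2)o_1o_2+2o_1o_2=-2g\,\eta,\]
and that of $\eta_{12}+\eta_{13}+\eta_{23}$ is $2\eta$. This proves the first claim. It also shows that the vanishing of either $\gamma$ or $\Gamma$ forces $\eta=0$, and then $\gamma=\Gamma$.
\end{proof}

Let $\Sp$ be the symplectic group of $H^1(C)$. The next lemma is known \cite{Tav,FLV}; we recall the short proof.

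\begin{lem}\label{lem: invariants}
If $\Gamma=0$, the cycle class map $R^*(C^m)\to H^*(C^m)^{\Sp}$ is an isomorphism.
\end{lem}
\begin{proof}
We have $\pi_{12}\pi_{13}-o_1\pi_{23}=\Gamma-\eta_{12}-\eta_{13}$. So for distinct $i,j,k$,
\[o_i^2=0,\qquad o_i\pi_{ij}=0,\qquad \pi_{ij}^2=-2g\,o_io_j,\qquad \pi_{ij}\pi_{ik}=o_i\pi_{jk}.\]
Thus $R^*(C^m)$ is spanned by monomials in the $o_i$ and $\pi_{ij}$ with no repeated index. The class of such a monomial lies in a single K\"unneth component. It is therefore enough to consider the products $\prod\pi_{ij}$ over perfect matchings of a fixed set of $2l$ indices.

By the fundamental theorems of invariant theory, their classes span $(H^1(C)^{\otimes 2l})^{\Sp}$. The linear relations are spanned by those obtained by summing over all matchings of $2g+2$ of the indices, with a fixed matching of the others. Such a sum is symmetric in the $2g+2$ indices. It vanishes in the Chow ring because $\Sym^{2g+2}\Fh^1(C)=0$.
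\end{proof}

\subsection{Parabolic bundles and descendents}\label{subsec: parabolic}

Fix two distinct points $x,y\in C$.\footnote{One point would suffice in Lemma \ref{lem: weyl} except in rank two, where a face of the space of weights would be a wall.} Whenever we discuss parabolic bundles, the rank $r\geq1$ and the degree $d$ are arbitrary.

A \emph{parabolic bundle} is a bundle $E$ with complete flags in $E_x$ and $E_y$. We write $T_1,\dots,T_r$ for the graded pieces of the flag at $x$, starting with the line in $E_x$, and $T_{r+1},\dots,T_{2r}$ for those at $y$. A \emph{weight} is a vector $w\in\mathbb R^{2r}$ with
\begin{equation}\label{eq: alcove}
w_1>\dots>w_r>w_1-1,\qquad w_{r+1}>\dots>w_{2r}>w_{r+1}-1 .
\end{equation}
A subbundle of rank $r'$ and degree $d'$ determines the set $I\subset\{1,\dots,2r\}$ of steps where its induced flags jump. Stability is defined using the slope $(d'+\sum_{i\in I}w_i)/r'$. The \emph{walls} are the hyperplanes
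\begin{equation}\label{eq: wall}
\frac1{r'}\Big(d'+\sum_{i\in I}w_i\Big)=\frac1r\Big(d+\sum_{i=1}^{2r}w_i\Big),\qquad 0<r'<r .
\end{equation}
They form a locally finite family. A wall determines $(r',d',I)$ up to exchange with the complementary type $(r'',d'',I^c)$. A weight is \emph{generic} if it lies on no wall. In that case the moduli space $M^w_{r,d}$ of stable parabolic bundles, with varying determinant, is smooth, projective and irreducible \cite{MS}. It has a universal family, since scalars act on $T_1$ with weight one.

Let $R_{xy}(C^m)\subset\CH^*(C^m)$ be generated by $R^*(C^m)$ and the point classes $x_i,y_i$. These rings are again stable under pushforward along projections.

\begin{defn}
The \emph{descendent algebra} on $m$ points is the polynomial ring
\[\BD_m=R_{xy}(C^m)\big[\,a,\ t_1,\dots,t_{2r},\ \ch_k^{(i)}\ (k\geq 1,\ 1\leq i\leq m)\,\big].\]
\end{defn}

Let $E$ be a family of parabolic bundles over a smooth variety $X$. Let $z$ be a formal variable of degree one, and put $\epsilon=z-\frac1r\sum_{j\leq r}c_1(T_j)$. We evaluate $f\in\BD_m$ on $E$ by the substitution
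\[
\ch_k\mapsto\big(\ch(E)e^\epsilon\big)_k,\qquad t_j\mapsto c_1(T_j)+\epsilon,\qquad a\mapsto-\int_C\big(\ch(E)e^\epsilon\big)_2 .
\]
The result $f(E)\in\CH^*(X\times C^m)[z]$ is unchanged when $E$ is tensored by a line bundle from $X$. For $M=M^w_{r,d}$ we obtain
\[\int_Mf\in\CH^*(C^m)[z].\]
Evaluation preserves degrees, so it extends to power series $f$, with values in $\CH^*(C^m)[[z]]$. The same is true of the identities proved in the next section.

\section{Tautological integrals in the Chow ring}\label{sec: taut}

In this section we prove Theorem \ref{thm: taut} by induction on the rank. Wall-crossing changes an integral by terms of lower rank, and Hecke symmetry shows that modulo such terms the integral vanishes.

\subsection{Wall-crossing}

Let $w_0$ be a weight on exactly one wall, of type $(r',d',I)$. A strictly $w_0$-semistable bundle has two Jordan--H\"older factors $E'$ and $E''$, of types $(r',d',I)$ and $(r'',d'',I^c)$. The weights induced on them are generic, since otherwise $w_0$ would lie on a second wall. Let $M'$ and $M''$ be their moduli spaces. On $B=M'\times M''$ the parabolic extension groups form vector bundles of positive rank
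\[W_+=\Ext^1(E'',E'),\qquad W_-=\Ext^1(E',E'').\]

Let $M_\pm$ be the moduli spaces for nearby weights $w_\pm$ on the two sides of the wall, where a subbundle of the type of $E'$ destabilizes for $w_-$. We use the following description \cite{BH}, \cite[Section 7]{Th96}. The points of $M_+$ that are not $w_-$-stable are the non-split extensions $0\to E'\to E\to E''\to0$. They form a closed subvariety $\BP(W_+)\subset M_+$, the bundle of lines in $W_+$. The natural map $\Ext^1(E,E)\to\Ext^1(E',E'')$ identifies its normal bundle with $W_-(-1)$. The symmetric statements hold for $M_-$.

Let $s$ be another variable. We evaluate descendents on $M'$ and $M''$ with the parameters
\[z'=z+\frac{r''}{r}s,\qquad z''=z-\frac{r'}{r}s,\]
and write $\epsilon',\epsilon''$ for the corresponding twists. For $f\in\BD_m$, let $f^\oplus\in\CH^*(B\times C^m)[z,s]$ be obtained by substituting $\ch_k'+\ch_k''$ for $\ch_k$, $a'+a''$ for $a$, and for each $t_j$ the corresponding class on $M'$ or $M''$. For a bundle $W$ of rank $k$, put $e_u(W)=\sum_ic_i(W)u^{k-i}$. Finally let
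\[\mathsf e=e_{\epsilon'-\epsilon''}(W_+)\,e_{\epsilon''-\epsilon'}(W_-).\]
Since $\epsilon'-\epsilon''$ differs from $s$ by a nilpotent class, $\mathsf e$ is invertible in $\CH^*(B)[s,s^{-1}]$.

\begin{lem}\label{lem: wall}
For every $f\in\BD_m$ we have, in $\CH^*(C^m)[z]$,
\[\int_{M_+}f-\int_{M_-}f=\Res_{s=0}\int_B\frac{f^\oplus}{\mathsf e}\,ds .\]
\end{lem}
\begin{proof}
Let $\widetilde M$ be the blow-up of $M_+$ along $\BP(W_+)$. Its exceptional divisor is $\iota\colon D=\BP(W_+)\times_B\BP(W_-)\hookrightarrow\widetilde M$. If $h_\pm$ are the two hyperplane classes, the normal bundle of $D$ has class $\lambda=-h_+-h_-$.

Fix $j\notin I$, and normalize the universal families on $M_+$ and $M''$ by making $T_j$ trivial. The pullback $E_+$ of the first family to $\widetilde M$ then sits in a sequence
\[0\to E'(h_+)\to E_+|_D\to E''\to0 .\]
As in \cite{Th94}, consider the elementary modification $E_-=\ker(E_+\to\iota_*E'')$. Its restriction to $D$ is an extension of $E'(h_+)$ by $E''(-\lambda)$, whose class at each point is the corresponding normal vector in $W_-$. So $E_-$ is a family of $w_-$-stable bundles, and it defines a birational morphism $\widetilde M\to M_-$. The left hand side of the lemma is thus $\int_{\widetilde M}\big(f(E_+)-f(E_-)\big)$.

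Let $c$ be a polynomial in the untwisted classes $\ch_k^{(i)}$, $\int_C\ch_2$ and $c_1(T_j)$. Let $c_\pm$ be its values on the formal sums
\[E'e^{h_+}+E''\qquad\text{and}\qquad E'e^{h_+}+E''e^{-\lambda},\]
regarded as polynomials in independent variables $h_+,h_-$. We claim that
\[c(E_+)-c(E_-)=\iota_*\Big(\frac{c_+-c_-}{\lambda}\Big).\]
For Chern characters and their integrals over $C$, this is Grothendieck--Riemann--Roch for $\iota$. For $c_1(T_j)$ it holds because the modification replaces $T_j$ by $T_j(-D)$ if $j\notin I$, and does not change it if $j\in I$. The claim passes to products by the projection formula.

Let $f(u)$ be the value of $f$ on $E'e^u+E''$. By invariance under twisting, the claim gives
\[
\int_{M_+}f-\int_{M_-}f=-\int_D\frac{f(h_+)-f(-h_-)}{h_++h_-}=-[u^{-1}]\int_D\frac{f(u)}{(u-h_+)(u+h_-)},
\]
where we expand in powers of $u^{-1}$. The pushforwards of $1/(u-h_+)$ and $1/(u+h_-)$ to $B$ are $1/e_u(W_+)$ and $-1/e_{-u}(W_-)$. Now substitute $u=\epsilon'-\epsilon''$. This turns $f(u)$ into $f^\oplus$, and a nilpotent shift of the variable does not change the residue.
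\end{proof}

\begin{lem}\label{lem: euler}
The components of $\ch(W_\pm)$, twisted by $e^{\pm(\epsilon'-\epsilon'')}$, are integrals over $C$ of polynomials in descendents of $M'$ and $M''$. Modulo algebraic equivalence, $\mathsf e$ is, up to sign, a product of factors $t_i-t_j$ with $i\in I$ and $j\notin I$.
\end{lem}
\begin{proof}
Let $p\colon B\times C\to B$ be the projection and $\mathcal H=\mathcal Hom(E'',E')$. Parabolic homomorphisms form a subsheaf of $\mathcal H$. The quotient is supported at $x$ and $y$, and is filtered by line bundles $T_i\otimes T_j^\vee$ with $i\in I$ and $j\notin I$. So, up to adding such line bundles, we have in $K$-theory
\[W_+=-Rp_*\mathcal H,\qquad W_-^\vee=-(Rp_*\mathcal H^\vee)^\vee=Rp_*(\mathcal H\otimes\omega_C),\]
where the last step is Serre duality. Grothendieck--Riemann--Roch gives the first claim. It also shows that the sum of the two displayed classes has Chern character
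\[\int_C\ch(\mathcal H)\,K_C\equiv(2g-2)\,\ch(\mathcal H|_{B\times x}).\]
The bundle $\mathcal H|_{B\times x}$ is again filtered by line bundles $T_i\otimes T_j^\vee$. Since $\mathsf e=\pm e_{\epsilon'-\epsilon''}(W_+\oplus W_-^\vee)$, the second claim follows.
\end{proof}

\subsection{Hecke symmetry}

Let $r\geq2$. For $1\leq j<r$, let $\sigma_j$ be the involution of $\BD_m$ that exchanges $t_j$ and $t_{j+1}$. Let $\sigma_0$ be the involution that exchanges $t_1$ and $t_r$, fixes the other $t_j$, and sends
\begin{equation}\label{eq: sigma0}
\ch^{(i)}\mapsto\ch^{(i)}+x_i\,(e^{t_1}-e^{t_r}),\qquad a\mapsto a-(t_1-t_r).
\end{equation}

\begin{lem}\label{lem: weyl}
For each $0\leq j<r$ there is a generic weight $w$ such that $\int_{M^w_{r,d}}(f+\sigma_jf)=0$ for all $m$ and all $f\in\BD_m$.
\end{lem}
\begin{proof}
Suppose first that $j\geq1$. The equation of every wall involves the weights at $y$, so the face $w_j=w_{j+1}$ of \eqref{eq: alcove} has a point lying on no wall and on no other face. For $w$ near this point, stability does not depend on the $j$-th step of the flag at $x$. Forgetting that step makes $M^w_{r,d}$ a $\BP^1$-bundle over a moduli space of bundles with a partial flag at $x$. The class $f+\sigma_jf$ is symmetric in $t_j$ and $t_{j+1}$. It is therefore pulled back from the base, and its pushforward vanishes.

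For $j=0$, pass to the Hecke transform $E^-=\ker(E\to T_r)$. It has a flag at $x$ with graded pieces $T_r,T_1,\dots,T_{r-1}$. With the weights $w_r+1,w_1,\dots,w_{r-1}$, all slopes are preserved, and we get an isomorphism of moduli spaces. We have $\ch(E^-)=\ch(E)-x\,e^{c_1(T_r)}$. So $\sigma_0$ fixes the Chern character of $E^-$ and exchanges its first two graded pieces. The claim follows from the case $j=1$ in degree $d-1$.
\end{proof}

\begin{lem}\label{lem: coinvariants}
A $\BQ$-linear map $\ell$ on $\BD_m$ with $\ell\circ\sigma_j=-\ell$ for all $0\leq j<r$ is zero.
\end{lem}
\begin{proof}
Let $\sigma$ exchange $t_1$ and $t_r$ and fix the other generators. It is a product of an odd number of the $\sigma_j$ with $j\geq1$, so $\ell\circ\sigma=-\ell$. Hence $\ell$ is invariant under $\tau=\sigma_0\sigma$, which fixes every $t_j$ and acts by \eqref{eq: sigma0} on the other generators.

Put $v=t_1-t_r$. Then $\tau=\exp(v\partial)$, where $\partial$ is the $R_{xy}(C^m)[t]$-linear derivation with
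\[\partial a=-1,\qquad \partial\,\ch^{(i)}=x_i\,(e^{t_1}-e^{t_r})/v .\]
This derivation is locally nilpotent. It is surjective, because
\[f=-\partial\sum_{k\geq0}\frac{a^{k+1}}{(k+1)!}\,\partial^kf.\]
Now $\tau-1$ is the composition of $v\partial$ with the invertible operator $1+v\partial/2+\cdots$. Its image is therefore $v\,\BD_m$, and $\ell$ vanishes there. Since $f-\sigma f$ is divisible by $v$, we get $2\ell(f)=\ell(f-\sigma f)=0$.
\end{proof}

\subsection{Rank one}

Let $J=\Pic^0(C)$. Let $\xi\in\CH^1(J\times C)$ be the class of the Poincar\'e bundle that is trivial on $J\times x$. Then $\theta=-\frac12\int_C\xi^2$ is the symmetric theta divisor. Put
\[P_{ij}=\Delta_{ij}-x_i-x_j\quad(i\neq j),\qquad P_{ii}=(2-2g)o_i-2x_i .\]

\begin{lem}\label{lem: wick}
In $\CH^*(C^m)[n_1,\dots,n_m]$ we have
\[\int_Je^\theta\exp\Big(\sum_in_i\xi_i\Big)=\exp\Big(\frac12\sum_{i,j}n_in_jP_{ij}\Big).\]
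\end{lem}
\begin{proof}
Both sides are polynomials, so we may take the $n_i$ to be integers. Let $\nu\colon C^m\to J$ send $(p_i)$ to $\CO(\sum n_i(p_i-x))$. Up to sign, $\sum n_i\xi_i$ is the pullback of the Poincar\'e class of $J\times J$ under $\mathrm{id}\times\nu$. The Fourier transform of $e^\theta$ is $e^{-\theta}$ in $\CH^*(J)$ \cite{Bea83}, so the left hand side is $e^{-\nu^*\theta}$. Finally, $\theta=-\frac12\int_C\xi^2$ gives $\nu^*\theta=-\frac12\sum n_in_jP_{ij}$.
\end{proof}

In rank one we identify $M^w_{1,d}=\Pic^d(C)$ with $J$ by twisting with $\CO(dx)$. Since $\xi\cdot x=0$, the descendents are
\begin{equation}\label{eq: rankone}
\ch=e^{z+\xi+dx},\qquad a=\theta-dz,\qquad t_1=z,\qquad t_2=z+\int_C\xi\cdot y .
\end{equation}

\subsection{Proof of Theorem \ref{thm: taut}}\label{subsec: prooftaut}

\begin{prop}\label{prop: parabolic}
For every $r\geq1$, every $d$, every generic $w$ and every $f\in\BD_m$, we have $\int_{M^w_{r,d}}f\in R_{xy}(C^m)[z]$.
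\end{prop}
\begin{proof}
Separate the terms of Lemma \ref{lem: wick} by codimension and by degree in the $n_i$. This shows that the integral over $J$ of any monomial in the $\xi_i$ lies in $R_{xy}$. The case $r=1$ follows from \eqref{eq: rankone}, using one extra copy of $C$ for each factor $\theta$ or $t_2$.

Let $r\geq2$. By Lemmas \ref{lem: wall} and \ref{lem: euler}, crossing a wall changes the integral by a combination of pushforwards to $C^m$ of products of descendent integrals over $M'$ and $M''$. These lie in $R_{xy}(C^m)[z]$ by induction. Any two generic weights are joined by a path crossing one wall at a time, so the map
\[\ell\colon\BD_m\to\CH^*(C^m)[z]\big/R_{xy}(C^m)[z]\]
given by integration does not depend on $w$. Lemma \ref{lem: weyl} gives $\ell\circ\sigma_j=-\ell$ for every $j$, and Lemma \ref{lem: coinvariants} gives $\ell=0$.
\end{proof}

We return to coprime $r\geq2$ and $d$. Neither $N$ nor $\nch$ depends on the cho of $\Lambda$, so we take $\Lambda=\CO(dx)$. For a small generic weight, $M^w_{r,d}$ is a fiber product of two flag bundles over the moduli space $M_{r,d}$ of stable bundles. Choose a homogeneous polynomial $\varphi_0(t)$ with pushforward $1$ to $M_{r,d}$. The tensor product map $N\times J\to M_{r,d}$ is \'etale of degree $r^{2g}$. At $z=0$, the descendent $\ch$ pulls back along it to
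\begin{equation}\label{eq: NJ}
\nch\cdot\exp\Big(\xi+\frac dr\,x\Big).
\end{equation}
In particular $\ch\cdot e^{-\ch_1/r}$ pulls back to $\nch$, and $\int_C\ch_1^2$ pulls back to $-2r^2\theta$.

Let $S$ be the integral in Theorem \ref{thm: taut}. Inserting $\varphi_0\cdot(\int_C\ch_1^2)^g$, we see from Proposition \ref{prop: parabolic} that $S\in R_{xy}(C^m)$ for all $x\neq y$.

It remains to remove the two points. Every element of $R_{xy}(C^m)$ is the restriction of some $\zeta\in R^*(C^m\times C^2)$ to the fiber over $(x,y)$. There are only countably many $\zeta$. By Lemma \ref{lem: spread} and the uncountability of $\mathbb C$, one of them restricts to $S$ over every point of $C^2$. By linearity,
\[S=\int_{C^2}\zeta\cdot o_{m+1}o_{m+2}\in R^*(C^m).\]
This proves Theorem \ref{thm: taut}. \qed

\section{The cubic integral}

This section is devoted to Theorem \ref{thm: cubic}.

\subsection{Strategy of the proof}

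By Theorem \ref{thm: taut} and \eqref{eq: primitive}, the two integrals are multiples of $\pi_{12}$ and $\gamma$, so only the ratio of the coefficients is in question. We determine it modulo algebraic equivalence, by repeating the induction of Section \ref{sec: taut} for a single linear identity. Ceresa's theorem and a specialization argument then bring us back to rational equivalence.

\subsection{An identity for parabolic bundles}

For $M=M^w_{r,d}$ and $\varphi\in\BQ[[t_1,\dots,t_{2r}]]$, define
\[\langle\varphi\rangle_m=\Pi\int_M\varphi\,e^a\prod_{i=1}^m\big(-\ch_2^{(i)}\big).\]
We regard this as a power series in $z$ whose coefficients are cycles on $C^m$ modulo algebraic equivalence. For $m\geq 1$, a zero-cycle in the image of $\Pi$ has degree zero. Hence $\langle\varphi\rangle_1\equiv0$. Since $x\equiv y\equiv o$, Proposition \ref{prop: parabolic} and \eqref{eq: primitive} give
\[\langle\varphi\rangle_2\equiv k(\varphi)\,\pi_{12}\]
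for a unique $k(\varphi)\in\BQ[[z]]$. We set
\[\delta_M(\varphi)=\langle\varphi\rangle_3+3k(\varphi)\,\gamma .\]

\begin{prop}\label{prop: defect}
For every $r\geq1$, every $d$, every generic $w$ and every $\varphi$, we have $\delta_M(\varphi)\equiv0$.
\end{prop}
\begin{proof}
We start with $r=1$. By \eqref{eq: rankone},
\[-\ch_2=-\tfrac12z^2-dz\,x-z\xi-\tfrac12\xi^2 .\]
The first two terms contribute nothing, because $\Pi(1)=0$ and $\Pi(x)\equiv0$. Since $t_2\equiv z$, we get
\[\langle\varphi\rangle_m\equiv\varphi(z,z)\,e^{-dz}\;\Pi\int_Je^\theta\prod_{i=1}^m\big(-z\xi_i-\tfrac12\xi_i^2\big).\]
By Lemma \ref{lem: wick}, a monomial of odd degree in the $\xi_i$ contributes zero, and one of degree $2l$ contributes in codimension $l$. Zero-cycles can be ignored. So for $m=2$ only $z^2\xi_1\xi_2$ matters, and for $m=3$ only $-\frac12z^2\xi_1\xi_2\xi_3^2$ and its two permutations. Lemma \ref{lem: wick} and \eqref{eq: primitive} give
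\[
\Pi\int_Je^\theta\xi_1\xi_2\equiv\pi_{12},\qquad
\Pi\int_Je^\theta\xi_1\xi_2\xi_3^2=\Pi\big(2P_{13}P_{23}+P_{12}P_{33}\big)\equiv2\gamma .
\]
Thus $k(\varphi)=z^2\varphi(z,z)e^{-dz}$ and $\langle\varphi\rangle_3\equiv-3k(\varphi)\gamma$, as required.

Now let $r\geq2$, and assume the statement in lower ranks. We first show that $\delta_M$ does not depend on the weight. Apply Lemma \ref{lem: wall}. For $i\in I$ and $j\notin I$ we have
\[t_i-t_j=s+(t_i-z')-(t_j-z'').\]
The two brackets are nilpotent, and are linear forms in the $t$-classes of $M'$ and of $M''$, respectively. So Lemma \ref{lem: euler} gives an expansion
\[\varphi^\oplus/\mathsf e\equiv\sum_ls^{-b_l}\,\varphi'_l\,\varphi''_l,\]
where the integers $b_l$ are bounded, $\varphi'_l$ and $\varphi''_l$ involve only the $t$-classes of $M'$ and $M''$, and the sum is finite in each degree. Both $a$ and $\ch_2$ are additive. When we expand $\prod_i(\ch_2'+\ch_2'')^{(i)}$ for $m=2$ or $3$, every mixed term produces a factor $\langle\varphi'_l\rangle_1$ or $\langle\varphi''_l\rangle_1$, and is algebraically trivial. The remaining terms give
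\[
\delta_{M_+}(\varphi)-\delta_{M_-}(\varphi)\equiv\Res_{s=0}\sum_ls^{-b_l}\Big(\delta_{M'}(\varphi'_l)\,\langle\varphi''_l\rangle_0+\langle\varphi'_l\rangle_0\,\delta_{M''}(\varphi''_l)\Big)ds\equiv0 .
\]

Write $\delta$ for the common value, and let $\sigma$ exchange $t_1$ and $t_r$. Lemma \ref{lem: weyl} for $j\geq1$ gives $\delta(\sigma\varphi)\equiv-\delta(\varphi)$. The involution $\sigma_0$ multiplies $e^a$ by $e^{t_r-t_1}$ and changes $\ch_2^{(i)}$ by $x_i(t_1-t_r)$. The latter change contributes nothing, since $\Pi(x)\equiv0$. So Lemma \ref{lem: weyl} for $j=0$ gives
\[\delta(e^{t_r-t_1}\sigma\varphi)\equiv-\delta(\varphi).\]
Comparing the two identities, $\delta$ vanishes on the ideal generated by $1-e^{t_r-t_1}$. This is the ideal generated by $t_1-t_r$, and it contains $\varphi-\sigma\varphi$. Hence $2\delta(\varphi)\equiv\delta(\varphi-\sigma\varphi)\equiv0$.
\end{proof}

\subsection{Concluding the proof}

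By Theorem \ref{thm: taut} and \eqref{eq: primitive}, there are rational numbers $\kappa$ and $c$ with
\[\int_N\alpha^{n-3}\psi_1\psi_2=\kappa\,\pi_{12},\qquad\int_N\alpha^{n-4}\psi_1\psi_2\psi_3=c\,\gamma .\]
The class $\alpha$ spans $H^2(N)$, and $\psi$ induces an isomorphism $H^1(C)\simeq H^3(N)$ \cite{NR,AB}. Hard Lefschetz therefore gives $\kappa\neq0$. This number is determined in cohomology, so it depends only on $g$, $r$ and $d$.

Apply Proposition \ref{prop: defect} with a small weight, with the polynomial $\varphi_0$ of Section \ref{subsec: prooftaut}, and with $z=0$. By \eqref{eq: NJ}, on $N\times J$ we have
\[-\ch_2=-\nch_2-\tfrac r2\,\xi^2,\qquad a=\alpha+r\theta .\]
For $l\geq1$, Lemma \ref{lem: wick} shows that $\int_Je^{r\theta}\xi_1^2\cdots\xi_l^2$ is a zero-cycle on $C^l$. Its image under $\Pi$ is algebraically trivial. Hence
\[\langle\varphi_0\rangle_m\big|_{z=0}\equiv r^{-g}\int_Ne^\alpha\,\psi_1\cdots\psi_m ,\]
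and the codimension two part of Proposition \ref{prop: defect} reads
\[\frac{c}{(n-4)!}\,\gamma\equiv-\frac{3\kappa}{(n-3)!}\,\gamma .\]

For a very general curve we have $\gamma\equiv\Gamma\not\equiv0$ \cite{Cer,CvG}. So $c=-3\kappa/(n-3)$, and Theorem \ref{thm: cubic} holds for that curve.

Finally, let $\mathcal C\to S$ be a family of pointed curves over a smooth irreducible base which contains every curve of genus $g$. The moduli spaces $N$ and their universal bundles form a smooth projective family over $S$. Both sides of the cubic identity are therefore restrictions of cycles on the third fiber power of $\mathcal C$. They agree on the very general fiber, so by Lemma \ref{lem: spread} they agree on every fiber. \qed

\section{Multiplicative decompositions}

We now prove the two implications of Theorem \ref{thm: main}. The construction uses Theorem \ref{thm: taut}, and the obstruction uses Theorem \ref{thm: cubic}.

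\subsection{Construction of the decomposition}

Assume that $\Gamma=0$. Let $\mathcal T$ be the category whose objects are direct summands of finite sums of motives $\Fh(C^m)(i)$, where all morphisms and idempotents are required to be tautological correspondences.

Let $G=\mathrm{GSp}(H^1(C))$. We grade its representations by the weight of the center, and use the Koszul sign rule. By Lemma \ref{lem: invariants}, cohomology is a fully faithful tensor functor $\mathcal T\to\Rep G$. It is an equivalence, since every irreducible representation of $G$ is a summand of some $H^1(C)^{\otimes m}(i)$. Inverting it gives a tensor functor
\[\Phi\colon\Rep G\longrightarrow\{\text{Chow motives}\}.\]
This functor sends $H^*(C^m)$ to $\Fh(C^m)$, and sends the class of a tautological correspondence to that correspondence.

\begin{prop}\label{prop: algebra}
If $\Gamma=0$, then $G$ acts on the graded algebra $H^*(N)$, and there is an isomorphism of algebras $\Phi(H^*(N))\simeq\Fh(N)$ inducing the identity on cohomology.
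\end{prop}
\begin{proof}
The class $\nch_k$ is a morphism $\Fh(C)(1-k)\to\Fh(N)$. Consider the free graded-commutative algebra
\[A=\Sym\Big(\bigoplus_{k=2}^rH^*(C)(1-k)\Big).\]
Its graded pieces are finite-dimensional representations of $G$, and we apply $\Phi$ degree by degree. The classes $\nch_k$ define a morphism of algebras $\rho\colon\Phi(A)\to\Fh(N)$. It is surjective on cohomology \cite{AB}; let $\mathcal I\subset A$ be the kernel there.

The composition of $\rho$ with the trace $\Fh(N)\to\BQ(-n)$ is given by the integrals of Theorem \ref{thm: taut}. These are tautological, so the composition equals $\Phi(\ell)$ for a $G$-equivariant map $\ell\colon A\to\BQ(-n)$. By Poincar\'e duality, $\mathcal I$ is the kernel of the pairing $(f,f')\mapsto\ell(ff')$. In particular $\mathcal I$ is $G$-stable, and $G$ acts on $H^*(N)=A/\mathcal I$.

Choose a $G$-stable complement $H$ of $\mathcal I$. The Poincar\'e pairing of $\Fh(N)$ pulls back on $\Phi(H)$ to the image under $\Phi$ of a perfect pairing. Hence $\rho$ identifies $\Phi(H)$ with a direct summand of $\Fh(N)$. The complement has no cohomology, so it vanishes by finite-dimensionality. Thus $\rho\colon\Phi(H)\to\Fh(N)$ is an isomorphism.

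The same pairing pulls back to $\Phi(0)=0$ on $\Phi(\mathcal I)\otimes\Phi(H)$. Since it is perfect on $\Fh(N)$, the morphism $\rho$ vanishes on $\Phi(\mathcal I)$. So $\rho$ descends to an isomorphism of algebras $\Phi(A/\mathcal I)\simeq\Fh(N)$.
\end{proof}

Setting $\Fh^i(N)=\Phi(H^i(N))$ gives an MCK decomposition. This proves one half of Theorem \ref{thm: main}.

\begin{proof}[Proof of Corollary \ref{cor: BV}]
Apply $\Phi$ to the $G$-equivariant maps $\BQ(-j)\to H^*(N)^{\otimes m}$. By Proposition \ref{prop: algebra}, this gives a ring homomorphism $H^*(N^m)^{\Sp}\to\CH^*(N^m)$ which is a section of the cycle class map. It is enough to show that its image contains the listed classes.

The image contains the diagonals, because the Poincar\'e pairing of $\Fh(N)$, and hence its inverse, comes from $\Phi$. For $m=1$, it contains the integral over $C$ of any polynomial in $o$ and $\nch_2,\dots,\nch_r$, since such a class factors through $\rho$ by a tautological correspondence. The components of $\nch$ above degree $r$ are polynomials in $\nch_2,\dots,\nch_r$. So the image contains $\alpha$, which spans $\CH^1(N)$, and the components of
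\[\ch(T_N)=-\int_C\big(\nch\cdot\nch^\vee-1\big)\big(1-(g-1)o\big).\]
Finally, divisors on $N^m$ come from the factors because $H^1(N)=0$.
\end{proof}

\subsection{The obstruction}

An arbitrary MCK decomposition need not be compatible with the universal bundle. The next lemma limits how far $\psi$ can be from homogeneous.

\begin{lem}\label{lem: BS}
Let $\zeta\in\CH^2(N\times C)$ be homologically trivial, with $\Pi(\zeta)=\zeta$. Then $\zeta=\alpha\times\beta$ for some $\beta\in\CH^1(C)$ of degree zero.
\end{lem}
\begin{proof}
Since $N$ is Fano, we have $\CH_0(N)=\BQ$. By \cite{BS}, there are a smooth projective $Y$ of pure dimension $n-1$, a morphism $j\colon Y\to N$ and a cycle $Z$ on $N\times Y$ with
\[\Delta_N=[\mathrm{pt}\times N]+(\mathrm{id}\times j)_*Z .\]
The first term acts on $\zeta$ through $\CH^2(C)=0$, so $\zeta=j_*Z_*\zeta$. Now $Z_*\zeta$ is a homologically trivial divisor on $Y\times C$. On each component, it is a sum of pullbacks of homologically trivial divisors from the two factors. As $\CH^1(N)=\BQ\alpha$, we obtain $\zeta=\alpha\times\beta+\zeta'\times[C]$ with $\deg\beta=0$. Applying $\Pi$ removes the last term.
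\end{proof}

\begin{prop}
If $N$ has an MCK decomposition, then $\Gamma=0$.
\end{prop}
\begin{proof}
Curves of genus two are hyperelliptic, so we may assume $g\geq3$. The decomposition makes each $\CH^*(N\times C^m)$ a graded ring, with the summand $\Fh^i(N)\otimes\Fh(C^m)$ in degree $i$. Only the degrees $0\leq i\leq2n$ occur, and pullback along projections of $C^m$ preserves them.

The class $\alpha$ has degree $2$, because its other components are homologically trivial divisors on $N$. The cohomology class of $\psi$ lies in $H^3(N)\otimes H^1(C)$, so $\psi$ differs from its degree $3$ component by a homologically trivial cycle fixed by $\Pi$. By Lemma \ref{lem: BS}, that component is $\psi-\alpha\beta$ for some $\beta\in\CH^1(C)$ of degree zero. The product
\[\alpha^{n-4}(\psi_1-\alpha\beta_1)(\psi_2-\alpha\beta_2)(\psi_3-\alpha\beta_3)\]
has degree $2n+1$, and therefore vanishes.

Push this identity forward to $C^3$. We have $\int_N\alpha^{n-1}=0$. We also have $\int_N\alpha^{n-2}\psi=0$, since it lies in $\Pi(\CH^0(C))$. So Theorem \ref{thm: cubic} gives
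\begin{equation}\label{eq: final}
-\frac{3\kappa}{n-3}\,\gamma=\kappa\,\big(\pi_{12}\beta_3+\pi_{13}\beta_2+\pi_{23}\beta_1\big).
\end{equation}

Restrict \eqref{eq: final} to $\Delta_{23}$ and push forward to the first factor. The left hand side gives $0$, by Lemma \ref{lem: gamma} and because $\eta$ pushes forward to zero. On the right hand side, the first two terms each give $\kappa\beta$. The third gives $-2g\kappa\beta$, since $\pi_{23}$ has degree $-2g$ on the diagonal. Thus $(2-2g)\kappa\beta=0$, so $\beta=0$. Then \eqref{eq: final} gives $\gamma=0$, and $\Gamma=0$ by Lemma \ref{lem: gamma}.
\end{proof}

This completes the proof of Theorem \ref{thm: main}.

\end{document}
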